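# The Gross–Prasad multiplicity formula by restriction of characters

Claude

*Autonomous unpublished manuscript*

## Introduction

We work over a finite extension $F$ of $\mathbb Q_p$, with a nontrivial additive character $\psi$, and identify algebraic groups with their groups of $F$-points. Consider a nondegenerate quadratic space $(V,q)$ of dimension $d$ with an orthogonal decomposition $V=W\oplus Fv_0\oplus Z$, where $Z$ has a hyperbolic basis $v_{\pm1},\dots,v_{\pm r}$. Write $q(v)=\frac12q(v,v)$, $\nu_0=q(v_0)$, $G=SO(V)$ and $H=SO(W)$. The vectors $v_r,\dots,v_1$, in this order, define an isotropic flag. On the unipotent radical $U$ of its stabilizer we have the character $\xi(u)=\psi(\sum_{0\le i<r}q(uv_i,v_{-i-1}))$. For irreducible admissible representations $\sigma$ of $H$ and $\pi$ of $G$, put
$$m(\sigma,\pi)=\dim \mathrm{Hom}_{HU}(\pi,\sigma\otimes\xi).$$
This number is at most $1$ ([AGRS], [W3], [GGP]). We use only its finiteness.

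When $G$ and $H$ are quasi-split, give these data an index $i$. Let $W_a$ be the other quadratic space with the dimension and discriminant of $W_i$, and put $V_a=W_a\oplus Fv_0\oplus Z$. If $W_a$ does not exist, omit all terms with index $a$. Take tempered $L$-packets $\Pi_i$ of $G_i$ and $\Sigma_i$ of $H_i$, and let $\Pi_a,\Sigma_a$ be the corresponding packets, possibly empty, of $G_a,H_a$. Write $\theta_\Pi$ for the sum of the characters in a packet $\Pi$. As in Waldspurger's paper [W1], the packets are assumed to be finite and to satisfy the following conditions, together with their analogues for $\Sigma_i,\Sigma_a$.

(1) $\theta_{\Pi_i}$ and $\theta_{\Pi_a}$ are stable.

(2) $\theta_{\Pi_i}$ transfers to $(-1)^d\theta_{\Pi_a}$.

(3) For each regular nilpotent orbit, exactly one member of $\Pi_i$ has the corresponding Whittaker model.

The following case of the conjecture of Gross and Prasad ([GP], 6.9) is proved in [W1].

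**Theorem 1.** *If all members of $\Pi_i\cup\Pi_a$ are supercuspidal, then $m(\sigma,\pi)=1$ for exactly one pair $(\sigma,\pi)\in(\Sigma_i\times\Pi_i)\cup(\Sigma_a\times\Pi_a)$.*

It rests on an integral formula, valid for arbitrary $V$ and $W$. Call an odd-dimensional quadratic space *split* if its anisotropic kernel is a line. Consider the decompositions $W=W'\oplus W''$ such that $\dim W'$ is even and the odd-dimensional one of $W''$ and $V''=W''\oplus Fv_0\oplus Z$ is split. Let $\mathcal T$ represent the $H$-classes of compact maximal tori of the resulting groups $SO(W')$.

For generic $t\in T\in\mathcal T$, let $c_\pi(t)$ be the coefficient of the regular nilpotent orbit $\mathcal O_{\nu_0}\subset\mathfrak{so}(V'')$ in the local expansion of $\theta_\pi$ at $t$. Define $c_{\check\sigma}(t)$ likewise with $\mathcal O_{-\nu_0}\subset\mathfrak{so}(W'')$. These orbits are described in 1.4. Put $\Delta(t)=|\det((1-t)|_{W'})|$, give $T$ mass $1$, and set
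$$m_{geom}(\sigma,\pi)=\sum_{T\in\mathcal T}|W(H,T)|^{-1}\int_Tc_{\check\sigma}(t)c_\pi(t)D^H(t)\Delta(t)^r\,dt.$$

**Theorem 2.** *(i) These integrals converge absolutely for all irreducible admissible $\sigma$ and $\pi$.*

*(ii) If $\pi$ is supercuspidal, then $m(\sigma,\pi)=m_{geom}(\sigma,\pi)$.*

This theorem is also due to Waldspurger. We give a short proof of both theorems, using no result of [W1].

The original proof computes the limit of a truncated trace on $HU\backslash G$ ([W1], 7.8). It needs weighted orbital integrals and their descent, the local trace formula for Lie algebras, a comparison of two truncations, and the cohomological invariants of regular Shalika germs. The formula was extended to tempered representations in [W2]. Beuzart-Plessis [BP], for unitary groups, and Luo [Lu], for orthogonal groups, start instead from an absolutely convergent trace. Le ([Le], appendix) shortens the unitary case using theta correspondence. These versions are still local trace formulas, expressed through weighted orbital integrals. We bypass the trace formula and do not reprove it. Our main analytic inputs are Harish-Chandra's local theory of characters and Rodier's theorem.

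The first step is to put $\pi$ on the *smaller* group of a pair of codimension one. By the Mackey argument of [GGP], §15, $m(\sigma,\pi)$ is the multiplicity of $\check\pi$ in a representation $\rho$ of $SO(V\oplus Fe)$ induced from $\check\sigma$. A coefficient $\phi$ of $\pi$ acts on $\rho$ as a projector of that rank. So the multiplicity is the integral of $\phi\,\theta_\rho$ over $G$, smoothed in the normal direction.

To evaluate this integral we use one property of $\phi$, which is Harish-Chandra's integral formula for $\theta_\pi$. It computes the integral at once when $\theta_\rho$ is replaced by the average over $G$ of a test function. We show that every local singularity of a character is realized by such an average. Comparing degrees of homogeneity then leaves only the regular germs, and these are determined by counting orbits.

The general plan of localizing, taking Fourier transforms and using homogeneity comes from [W1], as does the cancellation which gives Theorem 1. The description of $m_{geom}$ as one integral over conjugacy classes follows [BP]. The free action and the symplectic volume calculation in 4.3 are versions of results of Nelson and Venkatesh ([NV], see §16.5); compare also [W1], §9.

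Section 1 lists the standard results that we use. Section 2 studies $m_{geom}$. Section 3 states the formula in codimension one, which is proved in Sections 4 and 5. Section 6 deduces the two theorems.

## 1. Notation and standard results

### 1.1. Groups and measures

Let $\mathfrak o$ be the ring of integers of $F$ and $\varpi$ a uniformizer. The letter $\lambda$ always denotes an element of $F^{\times2}$.

Our reductive groups $G$ lie in special orthogonal groups, and the form $\langle X,Y\rangle=\frac12\mathrm{tr}(XY)$ is nondegenerate on their Lie algebras $\mathfrak g$. Together with $\psi$, it defines the Fourier transform and the self-dual measure on $\mathfrak g$, hence a Haar measure on $G$. We write $gX$ for the adjoint action and $P_X$ for the characteristic polynomial of $X$.

An adjoint orbit $\mathcal O$ carries the measure $\mu_{\mathcal O}$ which is self-dual, on the tangent space at $X$, for the symplectic form $\langle X,[\cdot,\cdot]\rangle$. For the orbit of $S$ we write $\mu_S$. For nilpotent $\mathcal O$, put
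$$k(\mathcal O)=\tfrac12(\dim G-\operatorname{rank}G-\dim\mathcal O).$$
This integer is nonnegative, and vanishes exactly when $\mathcal O$ is regular.

We denote by $G_x$ the connected centralizer of $x$, by $D^G$ the absolute value of the Weyl discriminant, and by $W(G,T)$ the group $\mathrm{Norm}_G(T)/Z_G(T)$. For an invariant function $\theta$, put $\theta^\flat=(D^G)^{1/2}\theta$.

A *domain* is an invariant open and closed subset. A subset of $\mathfrak g$ is *bounded* if its eigenvalues are bounded. The elements whose eigenvalues have absolute value at most $\epsilon$ form a domain $\mathfrak g[\epsilon]$, and these domains are a basis of the invariant neighbourhoods of $0$.

### 1.2. Quasi-characters

An invariant function $\theta$ on $G$ is a *quasi-character* if, for each semisimple $x$, the function $\theta_x(X)=\theta(x\exp X)$ has an expansion
$$\theta_x=\sum_{\mathcal O}c_{\theta,\mathcal O}(x)\hat\mu_{\mathcal O}$$
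near $0\in\mathfrak g_x$, where $\mathcal O$ runs over the nilpotent orbits of $\mathfrak g_x$. The definition on $\mathfrak g$ is the same, with $\theta(x+X)$. We use the following results of Harish-Chandra ([HC]; see also [K]).

(1) Characters of representations of finite length are quasi-characters. So are Fourier transforms of invariant distributions on $\mathfrak g$ with bounded support. For any quasi-character, $\theta^\flat$ is locally bounded.

(2) Let $S$ be regular semisimple. For $f\in C_c^\infty(\mathfrak g)$ and small $\lambda$, one has $\mu_{\lambda S}(f)=\sum\Gamma_{\mathcal O}(\lambda S)\mu_{\mathcal O}(f)$. Near $0$, locally uniformly in $S$, one has $\hat\mu_S=\sum\Gamma_{\mathcal O}(S)\hat\mu_{\mathcal O}$. Each of the families $(\Gamma_{\mathcal O})$ and $(\hat\mu^\flat_{\mathcal O})$ is linearly independent. Its members are locally constant on the regular semisimple set, and homogeneous of degree $k(\mathcal O)$ under $F^{\times2}$.

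(3) Let $x$ be semisimple and $\epsilon$ small. The map $(g,X)\mapsto gx\exp(X)g^{-1}$ is an analytic isomorphism of $G\times^{Z_G(x)}\mathfrak g_x[\epsilon]$ onto a domain. Its Jacobian is $D^G(x)$, and $D^G(x\exp X)=D^G(x)D^{G_x}(X)$. Hence quasi-characters supported in this domain correspond to $Z_G(x)$-invariant quasi-characters supported in $\mathfrak g_x[\epsilon]$.

We also need the usual properties of induction of invariant distributions from $\mathfrak m$ to $\mathfrak g$, for a parabolic subgroup $P=MU_P$ ([K], §13; [MW], II.1.3; [W2], 2.3).

(4) Induction commutes with Fourier transform. The support of $\mathrm{Ind}(\theta)$ lies in the union of the conjugates of $\operatorname{supp}\theta+\mathfrak u_P$. If $S\in\mathfrak m$ is regular semisimple in $\mathfrak g$, then $\mathrm{Ind}(\mu^M_S)=\mu_S$. For nilpotent $\mathcal O\subset\mathfrak m$, the distribution $\mathrm{Ind}(\mu_{\mathcal O})$ is a combination of nilpotent measures $\mu_{\mathcal O_1}$ with $k(\mathcal O_1)=k(\mathcal O)$. If $\mathcal O$ is regular, it is the sum of the $\mu_{\mathcal O_1}$ over the regular orbits meeting $\mathcal O+\mathfrak u_P$.

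### 1.3. Regular nilpotent orbits

Let $\mathcal O$ be a regular nilpotent orbit. Rodier's theorem ([R], [MW], [V]) reads:

(1) For irreducible $\pi$, the coefficient $c_{\theta_\pi,\mathcal O}(1)$ is $1$ if $\pi$ has a Whittaker model relative to $\mathcal O$, and $0$ otherwise.

Of Shelstad's description of regular germs [S], we need only the following elementary part.

**Lemma.** *In each regular semisimple stable class, $\Gamma_{\mathcal O}$ is $1$ on one conjugacy class and $0$ on the others. The multiples of that class meet every neighbourhood of any $X_0\in\mathcal O$.*

*Proof.* Near $X_0$ the Chevalley map is a submersion whose fibres are tangent to the orbits [Ko]. So $X_0$ has arbitrarily small compact open neighbourhoods $\mathcal V$ which meet each fibre near $0$ in an open piece of a single orbit, of volume independent of the fibre. By 1.2(2), $\mu_{\lambda S}(\mathcal V)=\Gamma_{\mathcal O}(S)\mu_{\mathcal O}(\mathcal V)$ for small $\lambda$. Both assertions follow. $\square$

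### 1.4. Orthogonal groups

For the classification used here, see [W4], Chapter I. Given a maximal torus $T$ of $SO(V)$, we can write
$$(1)\qquad V=\bigoplus_iE_i\oplus\bigoplus_j(F_j\oplus F_j)\oplus V_0,\qquad T=\prod_iE_i^1\times\prod_jF_j^\times .$$
Here $\dim V_0\le1$, the fields $F_i,F_j$ are finite over $F$, and $E_i/F_i$ is a quadratic extension with norm-one group $E_i^1$. An element $t\in F_j^\times$ acts by $(t,t^{-1})$.

For $\nu\in F^\times$, define $\mathcal O_\nu\subset\mathfrak{so}(V)$ as follows.

- If $V=0$, it is $\{0\}$.
- If $\dim V$ is odd, it is the set of regular nilpotent elements. It is nonempty exactly when $V$ is split.
- If $\dim V=2n>0$, it is the set of nilpotent $Y$ such that $q(Y^{n-1}v)\in\nu F^{\times2}$ for some $v$. It is nonempty exactly when $V$ has a nondegenerate hyperplane with anisotropic kernel $\nu x^2$. It then contains the regular nilpotent elements of that hyperplane.

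When nonempty, $\mathcal O_\nu$ is one regular orbit, stable under $O(V)$ and $F^\times$. Applying 1.2(4) to a Borel subgroup gives:

(2) If $V$ is split of odd dimension, $\hat\mu_{\mathcal O_\nu}$ is supported on elements with all eigenvalues in $F$.

## 2. The geometric multiplicity

### 2.1. A symmetric expression

Let $G=SO(V)$, with $V$ arbitrary. For semisimple $t\in G$, let $V''_t=\ker(t-1)$ and let $V'_t$ be its orthogonal complement, which has even dimension. Call $t$ *relevant* if its eigenvalues on $V'_t$ are distinct and its centralizer $T_t$ in $SO(V'_t)$ is compact. None of these eigenvalues then lies in $F$, and
$$Z_G(t)=G_t=T_t\times SO(V''_t).$$
For a quasi-character $\theta$, put $c^\nu_\theta(t)=c_{\theta,\mathcal O_\nu}(t)$, with value $0$ if $\mathcal O_\nu\subset\mathfrak{so}(V''_t)$ is empty. The homogeneity and independence in 1.2(2) give
$$(1)\qquad D^G(t)^{1/2}c^\nu_\theta(t)=\sum_ja_j\lim_{\lambda\to0}\theta^\flat(t\exp(\lambda X_j)).$$
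The finitely many constants $a_j$ and elements $X_j\in\mathfrak{so}(V''_t)$ depend only on $V''_t$ and $\nu$. We may take each $X_j$ with distinct eigenvalues.

Let $\mathcal C(G)$ be the set of relevant conjugacy classes. Let $\mathcal C$ be the set of isomorphism classes of all pairs $(V'_t,t)$, for all $V$. Give each $T_t$ mass $1$, and give $\mathcal C(G)$ and $\mathcal C$ the measures for which the natural maps from $T_t$ preserve measure near $t$. By Witt's theorem, a nonempty fibre of $\mathcal C(G)\to\mathcal C$ has one element, except that it has two when $V'_t=V\ne0$. For $\gamma\in\mathcal C$, define
$$C^\nu_\theta(\gamma)=\sum_{t\in\mathcal C(G),\ t\mapsto\gamma}D^G(t)^{1/2}c^\nu_\theta(t).$$
Conjugating $\theta$ by $O(V)$ does not change this function. All these definitions have Lie algebra versions, with $\ker X$ in place of $\ker(t-1)$.

In the situation of the introduction, $W(H,T)$ acts freely on the generic elements of $T$. A relevant class whose torus is not represented in $\mathcal T$ has an empty orbit $\mathcal O_\nu$ on the odd-dimensional side. Finally, $D^G(t)=D^H(t)\Delta(t)^{2r+1}$. Writing $\pi$ for $\theta_\pi$ in subscripts, we obtain
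$$(2)\qquad m_{geom}(\sigma,\pi)=\int_{\mathcal C(H)}c^{-\nu_0}_{\check\sigma}c^{\nu_0}_\pi D^H\Delta^r=\int_{\mathcal C}C^{-\nu_0}_{\check\sigma}C^{\nu_0}_\pi\Delta^{-1/2}.$$

### 2.2. Convergence

**Lemma.** *Let $\theta_1,\theta_2$ be quasi-characters on $SO(V_1),SO(V_2)$, with $\dim V_1$ odd. Then $C^{\nu_1}_{\theta_1}C^{\nu_2}_{\theta_2}\Delta^{-1/2}$ is integrable on $\mathcal C$, even after taking absolute values of the terms defining $C$. The same holds for Lie algebras, on bounded sets.*

*Proof.* Let $V$ have odd dimension and let $\theta$ be a quasi-character on $\mathfrak g=\mathfrak{so}(V)$. We first show that, for regular semisimple $X$ in a bounded set,
$$(1)\qquad|\theta^\flat(X)|\le c\,|\zeta|\quad\text{for every eigenvalue }\zeta\notin F\text{ of }X.$$
The question is local near a semisimple $X_0$. There the eigenvalues not attached to $\ker X_0$ stay away from zero. The expansion of $\theta$ thus reduces (1) to the functions $\hat\mu_{\mathcal O}$ on $\mathfrak{so}(\ker X_0)$. By induction on the dimension, (1) holds near every $X_0\ne0$.

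It remains to treat $\theta=\hat\mu_{\mathcal O}$ near $0$. For regular $\mathcal O$, use 1.4(2). Otherwise (1) holds on $\mathfrak g[1]\setminus\mathfrak g[|\varpi|^2]$, and extends to $\mathfrak g[1]$ because $k(\mathcal O)\ge1$.

The same local reduction gives (1) on the group, with $|\zeta-1|$ in place of $|\zeta|$. Now let $T\neq1$ be one of the finitely many tori involved. By 2.1(1), the terms of $C_{\theta_2}^{\nu_2}$ are bounded on $T$. Those of $C_{\theta_1}^{\nu_1}$ are $O(\min|\zeta-1|)$, where $\zeta$ runs over the eigenvalues on $V'_t$. They are therefore $O(\Delta^s)$ with $s=1/\dim V'_t$.

On a factor $E_i^1$, near $1$, the function $\Delta$ is a constant times $|y|_{F_i}^2$ in a coordinate $y\in F_i$. Hence $\Delta^{s-1/2}$ is integrable on $T$. $\square$

This proves Theorem 2(i).

### 2.3. Induction

Let $\tilde V$ be the sum of $W$ and a hyperbolic space of dimension $2n>0$, and let $\tilde Z_+$ be a maximal isotropic subspace of the latter. Let $\tau$ be an irreducible generic representation of $GL(\tilde Z_+)$. Denote by $\tau\rtimes\sigma$ the representation of $\tilde G=SO(\tilde V)$ obtained by normalized induction from the stabilizer of $\tilde Z_+$.

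**Lemma.** *One has $C^\nu_{\tau\rtimes\sigma}=C^\nu_\sigma$.*

*Proof.* Put $\rho=\tau\rtimes\sigma$. For generic $g$, van Dijk's formula [vD] expresses $\theta_\rho^\flat(g)$ as a sum over the $g$-stable subspaces $Z_1\in\tilde G\tilde Z_+$. Each term is $\theta_\tau^\flat\theta_\sigma^\flat$, evaluated at the actions of $g$ on $Z_1$ and $Z_1^\perp/Z_1$. Induction on Lie algebras is given by the same formula.

If $\gamma\in\mathcal C$ does not come from $\tilde G$, both sides vanish at $\gamma$. Otherwise let $t\in\tilde G$ lie over $\gamma$, and take $g=t\exp X$ with $X\in\mathfrak{so}(\tilde V''_t)$ small. The space $\tilde V'_t$ has no nonzero $t$-stable isotropic subspace, so every $Z_1$ lies in $\tilde V''_t$. If $\tilde V'_t$ does not embed in $W$, there is no $Z_1$, and again both sides vanish.

Suppose that $W=\tilde V'_t\oplus W''$. The members of $\tilde G\tilde Z_+$ inside $\tilde V''_t$ form one orbit under $SO(\tilde V''_t)$, or two if $W''=0\neq W$. These orbits correspond to the classes $t_1\in\mathcal C(H)$ over $\gamma$. Thus, near $0\in\mathfrak{so}(\tilde V''_t)$,
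$$D^{\tilde G}(t)^{1/2}\theta_{\rho,t}=\sum_{t_1}D^H(t_1)^{1/2}\,\mathrm{Ind}(\theta_{\tau,1}\otimes\theta_{\sigma,t_1}).$$
The sets $\mathcal O_\nu$ for $W''$ and for $\tilde V''_t$ are empty together. An element $Y$ of the second lies in a Borel subalgebra, so it stabilizes a subspace $Z_1$ in each orbit. It induces a regular nilpotent element on $Z_1$. On $Z_1^\perp/Z_1\simeq W''$ it induces an element of $\mathcal O_\nu$; in even dimension this follows from $Y^n\tilde V''_t\subset Z_1^\perp$. The regular coefficient of $\theta_{\tau,1}$ is $1$ by 1.3(1), so 1.2(4) gives the result. $\square$

## 3. Statement of the formula in codimension one

Put $\tilde V=V\oplus Fe$ with $q(e)=-\nu_0$, and $\tilde G=SO(\tilde V)$. Identify $v\in V$ with the element of $\tilde{\mathfrak g}$ which sends $e$ to $v$ and $V$ into $Fe$. Then $\tilde{\mathfrak g}=\mathfrak g\oplus V$ is an orthogonal decomposition. Let $p$ be the projection onto $\mathfrak g$. From now on we omit $\nu$ from $c^\nu$ and $C^\nu$: it is $\nu_0$ for $V$, and $-\nu_0$ for $\tilde V$ and $W$.

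Suppose that $d\ge3$, so that $G$ has finite centre, and that $\pi$ is supercuspidal, of formal degree $d(\pi)$. Choose vectors with $\langle w,\check w\rangle=1$ and put $\phi(y)=d(\pi)\langle\pi(y)w,\check w\rangle$. We have:

(1) For $f\in C_c^\infty(G)$, the function $g\mapsto\int_Gf(y)\phi(gyg^{-1})\,dy$ has compact support, and its integral is $\int_Gf\theta_\pi$.

Indeed this function is $d(\pi)\langle\pi(f)\pi(g^{-1})w,\check\pi(g^{-1})\check w\rangle$. Since $\pi(f)$ has finite rank, it is a finite sum of products of coefficients, and Schur orthogonality applies.

Fix a lattice $R\subset V$, and let $\alpha_N$ be the characteristic function of $\varpi^NR$ divided by its volume. The map $(y,v)\mapsto\exp(v)y$ is an open embedding of $G\times\varpi^NR$ in $\tilde G$ for large $N$. For a domain $\Omega\subset G$ and a quasi-character $\theta$ on $\tilde G$, define the absolutely convergent integrals
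$$J_N(\Omega,\theta)=\int_\Omega\int_V\theta(\exp(v)y)\phi(y)\alpha_N(v)\,dv\,dy,\qquad J(\Omega,\theta)=\int_{\mathcal C(G)\cap\Omega}c_\pi c_\theta D^G.$$

**Theorem 3.** *For all sufficiently large $N$, one has $J_N(\Omega,\theta)=J(\Omega,\theta)$.*

## 4. Test functions on Lie algebras

### 4.1. Elementary functions

Let $G$ be reductive and $T$ a maximal torus. Let $\mathcal S\subset\mathfrak t$ be a nonempty compact open set of elements with distinct eigenvalues. Take it so small that no two of its elements are conjugate, and that $D^G$ and all the germs $\Gamma_{\mathcal O}$ are constant on it. We call
$$\beta=\mathrm{vol}(\mathcal S)^{-1}\int_{\mathcal S}\mu_S\,dS$$
an *elementary function*. It is a positive multiple of the characteristic function of the domain $G\mathcal S\simeq G/T\times\mathcal S$.

Let $\beta_\lambda$ be the elementary function attached to $\lambda^{-1}\mathcal S$. A change of variables gives $\hat\beta_\lambda^\flat(X)=\hat\beta^\flat(\lambda^{-1}X)$. By 1.2(2),
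$$(1)\qquad\hat\beta_\lambda=\sum_{\mathcal O}|\lambda|^{-k(\mathcal O)}\Gamma_{\mathcal O}(\mathcal S)\hat\mu_{\mathcal O}\quad\text{near }0.$$

(2) On any bounded set, each $\hat\mu_{\mathcal O}$ is a linear combination of functions $\hat\beta$.

This holds near $0$ by the independence of the germs, and then in general by dilation.

(3) The support of $\hat\beta$ is bounded. It lies in the union of the conjugates of $\mathfrak p$, where $P$ has as Levi factor the centralizer $M$ of the split part $A_T$ of $T$.

Indeed $\beta$ is induced from the corresponding function $\beta^M$ on $\mathfrak m$. As $T/A_T$ is compact, $\beta^M$ is the average over $M/A_T$ of some $f\in C_c^\infty(\mathfrak m)$. Hence $\hat\beta^M$ is supported in the closure of $M\cdot\operatorname{supp}\hat f$. Now apply 1.2(4).

### 4.2. A first averaging lemma

Let $V'$ have even dimension, and let $G'$ be the connected centralizer of a semisimple element of $SO(V')$. For quasi-characters on $\mathfrak g'$, one of them with bounded support, put
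$$(\eta_1,\eta_2)_{ell}=\sum_T|W(G',T)|^{-1}\mathrm{vol}(T)^{-1}\int_{\mathfrak t}\eta_1^\flat\eta_2^\flat,$$
where $T$ runs over the classes of compact maximal tori of $G'$.

**Lemma.** *Let $\beta$ be elementary on $\mathfrak g'$. There is a function $A\ge0$ in $C_c^\infty(\mathfrak g'\times V')$ with the following properties, where $\hat A$ is its Fourier transform in the first variable.*

*(i) For $X$ in any given compact set, $\int_{G'}A(hX,hv)\,dh=\beta(X)$ for almost all $v$ in a neighbourhood of $0$ depending only on that set.*

*(ii) For every quasi-character $\eta$, one has $\int_{\mathfrak g'}\eta(X)\hat A(X,0)\,dX=(\eta,\hat\beta)_{ell}$.*

*Proof.* Decompose the torus $T$ of $\beta$ as in 1.4(1). On $E_i$ take the characteristic function of $\mathfrak o_{E_i}$. On $F_j\oplus F_j$ take that of $\mathfrak o_{F_j}^\times\times\mathfrak o_{F_j}$. A suitable multiple $\chi$ of their product satisfies $\int_T\chi(tv)\,dt=1$ for almost all $v$ near $0$. Moreover, $\chi(0)=0$ if $T$ is not compact, and $\chi(0)=\mathrm{vol}(T)^{-1}$ otherwise.

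Choose $f\ge0$ in $C_c^\infty(G')$ with integral $1$. For $S\in\mathcal S$ put
$$A(gS,v)=\beta(S)\int_Tf(gt)\chi(t^{-1}g^{-1}v)\,dt,$$
and extend $A$ by zero. The integral in (i) at $X=gS$ equals $\beta(S)\int_T\chi(t^{-1}g^{-1}v)\,dt$. This proves (i), since $g$ can be kept in a compact set.

Put $A_0=A(\cdot,0)$. If $T$ is not compact, then $A_0=0$. The right side of (ii) also vanishes: either $G'$ has no compact maximal torus, or the parabolic subgroup in 4.1(3) is proper.

If $T$ is compact, then $A_0$ is supported on regular elliptic elements and its average over $G'$ is $\beta$. Its constant terms along proper parabolic subgroups vanish. So do those of $\hat A_0$, and hence so do the nonelliptic regular orbital integrals of $\hat A_0$. On the regular elliptic set, where $G'$ acts properly, Fubini's theorem gives $\int_{G'}\hat A_0(hX)\,dh=\hat\beta(X)$. Now (ii) is Weyl's integration formula. $\square$

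### 4.3. A second averaging lemma

In 4.3 and 4.4, the pair $V\subset\tilde V$ is as in Section 3, but $d\geq0$ is arbitrary. For $S\in\tilde{\mathfrak g}$ with distinct eigenvalues and a nilpotent orbit $\mathcal O\subset\mathfrak g$, let $n(\mathcal O,S)$ be the number of $G$-orbits in
$$\{X\in\tilde GS:\ -p(X)\in\mathcal O\}.$$
For $\beta$ elementary on $\tilde{\mathfrak g}$, let $n(\mathcal O,\beta)$ be its mean over $S\in\mathcal S$. Since $\lambda\mathcal O=\mathcal O$, we have $n(\mathcal O,\beta_\lambda)=n(\mathcal O,\beta)$.

**Lemma.** *Let $\beta$ be elementary on $\tilde{\mathfrak g}$. There are $\epsilon_0>0$ and $A\ge0$ in $C_c^\infty(\tilde{\mathfrak g})$ such that:*

*(i) $\int_GA(gX)\,dg=\beta(X)$ whenever $p(X)\in\mathfrak g[\epsilon_0]$;*

*(ii) $\int_{\mathfrak g}\hat\mu_{\mathcal O}(Y)\hat A(Y)\,dY=n(\mathcal O,\beta)$, and this number is zero unless $\mathcal O$ is regular.*

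*For $\beta_\lambda$ one may take $|\lambda|^{-1}\epsilon_0$ and a multiple $A_\lambda$ of $X\mapsto A(\lambda X)$.*

*Proof.* For $d=0$ take $A=1$. Suppose $d>0$. Choose $\epsilon_0$ smaller than the absolute values of all nonzero eigenvalues on $\mathcal S$, and put
$$\mathcal U=\{X\in\tilde G\mathcal S:\ p(X)\in\mathfrak g[\epsilon_0]\}.$$
We claim that $G$ acts on $\mathcal U$ freely, properly and with compact quotient.

Write $X=gS$ and $u=g^{-1}e$. The pairs $(g,S)$ with $gS\in\mathcal U$ form a principal $T$-bundle over $\mathcal U$. They also form a principal $G$-bundle over the set of resulting pairs $(u,S)$, which is closed in $\tilde V\times\mathcal S$. It therefore suffices to prove the three properties for the action of $T$ on these pairs $(u,S)$.

Cramer's rule gives
$$(1)\qquad q((z-S)^{-1}u,u)=q(e,e)\,P_{p(X)}(z)/P_S(z).$$
Let $u_s$ be the component of $u$, over $\bar F$, for the eigenvalue $s$ of $S$. Taking residues, we find
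$$q(u_s,u_{-s})=q(e,e)\,P_{p(X)}(s)/P_S'(s).$$
These numbers are bounded, and for $s\ne0$ they are bounded away from zero. In the decomposition 1.4(1), the components of $u$ in $V_0$ and in the $E_i$ are therefore bounded, and the latter are nonzero. For each component $(a,b)\in F_j\oplus F_j$, the product $ab$ stays in a compact subset of $F_j^\times$. The claim follows.

We can thus choose $a\ge0$ in $C_c^\infty(\mathcal U)$ with $\int_Ga(gX)\,dg=1$ on $\mathcal U$. Then $A=a\beta$ satisfies (i), and the construction is compatible with dilation.

The restriction of $\hat A$ to $\mathfrak g$ is the Fourier transform of $Y\mapsto\int_VA(Y+v)\,dv$. By Fourier inversion, the integral in (ii) is the mean over $S\in\mathcal S$ of the integral of $a$ on the zero fibre of
$$\Phi:\tilde GS\times\mathcal O\to\mathfrak g,\qquad\Phi(X,Y)=p(X)+Y.$$
The fibre carries the quotient of $\mu_S\otimes\mu_{\mathcal O}$ by the measure on $\mathfrak g$.

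The map $\Phi$ is the moment map for $G$. Since $G$ acts freely, it is a submersion over $\mathcal U$, and the orbits in its zero fibre are isotropic of dimension $\dim G$. A dimension count gives
$$\dim(\tilde GS\times\mathcal O)=2\dim G-2k(\mathcal O).$$
So the fibre is empty unless $\mathcal O$ is regular. In that case each orbit is Lagrangian and open in the fibre. The differential of $\Phi$ identifies its normal space with the dual of its tangent space $\mathfrak g$, through the symplectic form. A self-dual symplectic measure is the product of a measure on a Lagrangian subspace and the dual measure on the quotient. Hence the fibre measure on each orbit is the Haar measure of $G$, and each orbit contributes $1$. $\square$

### 4.4. The regular orbits

For $\beta$ elementary on $\tilde{\mathfrak g}$ and $\mathcal O\subset\mathfrak g$ nilpotent, put
$$j(\mathcal O,\beta)=\int_{\mathcal C(\mathfrak g)}c_{\hat\mu_{\mathcal O}}c_{\hat\beta}D^G=\int C_{\hat\mu_{\mathcal O}}C_{\hat\beta}\,\Delta^{-1/2}.$$
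It converges by 2.2 and 4.1(3). The measure $\Delta^{-1/2}dY$ is invariant under dilation, so the Lie algebra version of 2.1(1) gives
$$(1)\qquad j(\mathcal O,\beta_\lambda)=|\lambda|^{k(\mathcal O)}j(\mathcal O,\beta).$$

**Lemma.** *Let $\mathcal O$ be regular. If $d$ is even, assume that the torus of $\beta$ is split. Then $n(\mathcal O,\beta)=j(\mathcal O,\beta)$.*

*Proof.* For $d=0$ both sides are $1$, so let $d>0$. By 1.4(2) if $d$ is odd, and by 4.1(3) if $d$ is even, one of $\hat\mu_{\mathcal O}$ and $\hat\beta$ is supported on elements with eigenvalues in $F$. By 2.1(1), only the class of $0$ contributes to $j(\mathcal O,\beta)$.

Write $\tilde{\mathcal O}_e$ for $\mathcal O_{q(e)}\subset\tilde{\mathfrak g}$; our hypotheses make it nonempty. We must prove, for $S\in\mathcal S$, that
$$n(\mathcal O,S)=\delta_{\mathcal O,\mathcal O_{\nu_0}}\,\Gamma_{\tilde{\mathcal O}_e}(S).$$
By 4.3(1) and Witt's theorem, the $G$-orbits of elements $X\in\tilde GS$ with $p(X)$ nilpotent correspond to the $T$-orbits of solutions $u\in\tilde V$ of
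$$(2)\qquad q((z-S)^{-1}u,u)=q(e,e)\,z^d/P_S(z).$$
This equation prescribes nonzero values for the $q(u_s,u_{-s})$ with $s\neq0$, and forces $u_0=0$. Over $\bar F$ its solutions form a torsor under $T$. So there is one orbit if a rational solution exists, and none otherwise.

*Suppose $d=2n$.* As $T$ is split, (2) has a rational solution. The stable class of $S$ is a single class, so $\Gamma_{\tilde{\mathcal O}_e}(S)=1$ by Lemma 1.3. Write the corresponding element as $X=Y+v$, with $Y$ nilpotent. Expanding the determinant gives
$$P_S(z)=z^{2n}\bigl(z+q((z-Y)^{-1}v,v)/q(e,e)\bigr).$$
Let $\pm s_1,\dots,\pm s_n\in F^\times$ be the nonzero eigenvalues of $S$. Comparing the coefficients of $z$ gives $q(Y^{n-1}v)=-q(e)\prod s_i^2$. Thus $-Y\in\mathcal O_{\nu_0}$, as required.

*Suppose $d=2n+1$.* Then $\mathcal O=\mathcal O_{\nu_0}$ is the only regular orbit, and the proof of Lemma 4.3 shows that a nilpotent $p(X)$ is regular. We must show that (2) is solvable exactly when $\Gamma_{\tilde{\mathcal O}_e}(S)=1$.

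The element $S$ is invertible. Put $u=S^nw$. Comparing residues, (2) becomes
$$q((z-S)^{-1}w,w)=(-1)^nq(e,e)\,z/P_S(z).$$
The left side is always an odd polynomial divided by $P_S$. Expanding at infinity, we see that the equation is equivalent to
$$(3)\qquad q(S^iw)=0\quad(0\le i<n),\qquad q(S^nw)=q(e).$$

Solvability of (3) makes sense for every element of $\tilde{\mathfrak g}$, and is preserved by conjugation and dilation. For $X_0\in\tilde{\mathcal O}_e$, a standard generator $w$ of the Jordan block of size $2n+1$ is a solution. The vectors $X_0^{2i}w$, $0\le i\le n$, are independent, so the equations are submersive in $w$. They remain solvable near $X_0$. By Lemma 1.3, they are solvable on the conjugacy class, within the stable class of $S$, on which $\Gamma_{\tilde{\mathcal O}_e}=1$.

They are solvable on no other class in that stable class. Indeed a solution $w$ has all its components nonzero, so it is a cyclic vector, and the Gram matrix of the $S^iw$ is determined by $P_S$. Two elements of the stable class which admit solutions are therefore conjugate under $O(\tilde V)$. The conjugating element has determinant $1$, because the centralizer of $S$ in the algebraic group $O(\tilde V)$ is a torus. $\square$

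## 5. Proof of Theorem 3

### 5.1. The induction

We prove by induction on $l$ that the theorem holds for all $\theta$ and all domains $\Omega$ on which the eigenvalue $1$ has multiplicity less than $l$. The case $l=0$ is empty. Assume the assertion for $l$.

The support of $\phi$ is compact, and $\mathcal C(G)$ is covered by finitely many compact tori. So it suffices to fix $\theta$ and a semisimple $x\in G$ with $\dim\ker(x-1)\le l$, and to find a domain $\Omega_x\ni x$ such that the theorem holds for every domain $\Omega\subset\Omega_x$.

Write $V=V'\oplus V''$ with $V''=\ker(x-1)$, and $\tilde V''=V''\oplus Fe$. Put $G'=SO(V')_x$, $G''=SO(V'')$ and $\tilde G''=SO(\tilde V'')$. Then
$$G_x=G'\times G'',\qquad\tilde G_x=G'\times\tilde G'',\qquad\tilde{\mathfrak g}_x=\mathfrak g_x\oplus V''.$$
We write $X=X'+X''$ for $X\in\mathfrak g_x$, and $v=v'+v''$ for $v\in V$.

Choose $\epsilon$ so small that 1.2(3) applies to $G$ and $\tilde G$, and that the expansions of $\theta_{\pi,x}$ and $\theta_x$ hold on $\mathfrak g_x[\epsilon]$ and $\tilde{\mathfrak g}_x[\epsilon]$. We also require that $x\exp X$ have no eigenvalue $1$ on $V'$, for $X\in\mathfrak g_x[\epsilon]$. Let $\Omega_x$ be the resulting domain of $G$. Fix a domain $\Omega\subset\Omega_x$. It corresponds to a $Z_G(x)$-invariant domain $\omega\subset\mathfrak g_x[\epsilon]$. Put $\kappa=D^G(x)/[Z_G(x):G_x]$.

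Since $\mathfrak g'[\epsilon]$ is compact modulo conjugation, ${\bf 1}_\omega$ is independent of $X''$ on $\mathfrak g'\times\mathfrak g''[\epsilon_1]$ for some $\epsilon_1>0$. On this set we therefore have
$$(1)\qquad{\bf 1}_\omega(X)\theta_{\pi,x}(X)=\sum_{\mathcal O\subset\mathfrak g''}\eta_{\mathcal O}(X')\hat\mu_{\mathcal O}(X''),$$
where the $\eta_{\mathcal O}$ are quasi-characters on $\mathfrak g'$.

### 5.2. Localization

For $X\in\omega$, let $B_X\in GL(V)$ act by $1-x\exp X$ on $V'$ and by the series $(\exp X-1)/X$ on $V''$. For $g\in G$, define $F_{N,g}\in C_c^\infty(\mathfrak g_x\times V)$ by
$$F_{N,g}(X,v)={\bf 1}_\omega(X)\,\phi(gx\exp(X)g^{-1})\,\alpha_N(gB_Xv)\,|\det B_X|.$$
For $h\in Z_G(x)$ we have $F_{N,gh}(X,v)=F_{N,g}(hX,hv)$. By 1.2(3), there is a compact set $\mathcal K\subset G$, independent of $N$, such that $F_{N,g}=0$ for $g\notin\mathcal KG_x$.

Let $\vartheta$ be a finite sum of products of quasi-characters on $\mathfrak g'$ and $\tilde{\mathfrak g}''$. Define
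$$J^x_N(\vartheta)=\kappa\int_{G/G_x}\int_{\mathfrak g_x\times V}\vartheta(X+v'')F_{N,g}(X,v)\,dX\,dv\,dg,$$
$$J^x(\vartheta)=\kappa\sum_{T}|W(G',T)|^{-1}\mathrm{vol}(T)^{-1}\int_{\mathfrak t\times\mathcal C(\mathfrak g'')}{\bf 1}_\omega\,c_{\theta_{\pi,x}}c_\vartheta D^{G_x},$$
where $T$ runs over the classes of compact maximal tori of $G'$. For large $N$, both depend only on the restriction of $\vartheta$ to $\tilde{\mathfrak g}_x[\epsilon]$.

**Lemma.** *Let $\theta_1$ be a quasi-character on $\tilde G$ with $\theta_{1,x}=\vartheta$ on $\tilde{\mathfrak g}_x[\epsilon]$. Then $J(\Omega,\theta_1)=J^x(\vartheta)$, and $J_N(\Omega,\theta_1)=J_N^x(\vartheta)$ for large $N$.*

*Proof.* Apart from a set of measure zero, $t=x\exp X$ is relevant exactly when $X'$ is regular with compact centralizer and $X''$ is relevant. The $G$-classes in $\Omega$ are the $Z_G(x)$-orbits in $\omega$. For relevant $t$ we have $Z_G(t)=G_t\subset G_x$, so the orbit splits into $[Z_G(x):G_x]$ orbits of $G_x$. With 1.2(3), this gives the first equality.

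For the second, we compare two coordinate systems near $\Omega\subset\tilde G$. The first is $(y,v)\mapsto\exp(v)y$. To define the second, let $y=x\exp X$ and $w=B_X^{-1}v$, and send $(y,v)$ to
$$\exp(w')\,x\exp(X+w'')\exp(-w').$$
Extend this map by $G$-equivariance to a neighbourhood of $\Omega\times\{0\}$ in $\Omega\times V$. The value of $\theta_1$ at the displayed point is $\vartheta(X+w'')$.

Both maps send $(y,0)$ to $y$. By the choice of $B_X$, both images of $(y,v)$ carry $e$ to $e+v+O(\|v\|^2)$. So the change of coordinates and its inverse have the form
$$(y,v)\mapsto\bigl(y+O(\|v\|),\ v+O(\|v\|^2)\bigr).$$
Their Jacobians have absolute value $1$ near $v=0$. Cover $\Omega\cap\operatorname{supp}\phi$ by finitely many disjoint compact open sets $\mathcal B$ on which $\phi$ is constant. By the ultrametric inequality, the change of coordinates preserves each $\mathcal B\times\varpi^NR$ for large $N$.

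We may therefore compute $J_N$ in the second system. The integration formula in 1.2(3), followed by the substitution $v=gB_Xw$, gives $J_N^x(\vartheta)$. $\square$

Let $E(\vartheta)$ be the sequence $(J^x_N(\vartheta)-J^x(\vartheta))_N$, taken modulo sequences that are eventually zero. It is linear in $\vartheta$, and we must show that it vanishes on the expansion of $\theta_x$. The induction hypothesis gives:

(1) $E(\vartheta)=0$ if $\vartheta$ vanishes on $\mathfrak g'\times\tilde{\mathfrak g}''[\epsilon_2]$ for some $\epsilon_2>0$.

This is trivial if $V''=0$. Otherwise $Z_{\tilde G}(x)=Z_G(x)\tilde G_x$. Both $J_N^x$ and $J^x$ are invariant under $Z_G(x)$, so after averaging we may suppose $\vartheta$ invariant under $Z_{\tilde G}(x)$. By 1.2(3), it then comes from some $\theta_1$ as in the lemma.

Split $\Omega$ into two domains according to whether $X''\in\mathfrak g''[\epsilon_2]$. On the first, both integrals vanish for large $N$. On the second, $X''$ is not nilpotent, so the eigenvalue $1$ has multiplicity less than $l$ and the induction hypothesis applies. This proves (1).

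### 5.3. The calculation for elementary functions

**Proposition.** *Let $\beta'$ and $\beta''$ be elementary on $\mathfrak g'$ and $\tilde{\mathfrak g}''$, and put $\vartheta=\hat\beta'\otimes\hat\beta''_\lambda$. For each sufficiently small $\lambda$, and then for large $N$,*
$$J_N^x(\vartheta)=\kappa\sum_{\mathcal O}(\eta_{\mathcal O},\hat\beta')_{ell}\,n(\mathcal O,\beta''),\qquad J^x(\vartheta)=\kappa\sum_{\mathcal O}(\eta_{\mathcal O},\hat\beta')_{ell}\,|\lambda|^{k(\mathcal O)}j(\mathcal O,\beta'').$$

*Proof.* By 4.1(3), $\hat\beta''_\lambda$ is supported in $\tilde{\mathfrak g}''[\epsilon_1]$ for small $\lambda$. The second formula thus follows from 5.1(1) and 4.4(1).

For the first, take $A'$ from Lemma 4.2, and $A''_\lambda$ from Lemma 4.3 applied to $V''\subset\tilde V''$. Put
$$A(X,v)=A'(X',v')A''_\lambda(X''+v'').$$
Fourier transforms will be taken in the variable $X+v''\in\tilde{\mathfrak g}_x$, with $v'$ as a parameter.

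*We first replace $\vartheta$ by an average of $\hat A$.* For $g\in\mathcal K$, the functions $F_{N,g}$ are invariant under translation by one lattice of $\mathfrak g_x$, independent of $N$. Indeed $X$ stays in a compact set, and every $\alpha_N$ is invariant under $GL(R)$. So on the support of $\hat F_{N,g}$ the variable $X$ stays in a fixed compact set, while $v'$ tends to $0$ as $N$ grows.

Choose $\lambda$ so small that $X''\in\mathfrak g''[|\lambda|^{-1}\epsilon_0]$ on that compact set. For large $N$, parts (i) of Lemmas 4.2 and 4.3 show that the average of $A$ over $G_x$ equals $\beta'\otimes\beta''_\lambda$ almost everywhere on the support of $\hat F_{N,g}$. Hence
$$\int\vartheta F_{N,g}=\int(\beta'\otimes\beta''_\lambda)\hat F_{N,g}=\int_{G_x}\Bigl(\int A\hat F_{N,gh}\Bigr)dh=\int_{G_x}\Bigl(\int\hat AF_{N,gh}\Bigr)dh.$$
Since $A\ge0$, the integral over $G_x$ converges absolutely, with a bound uniform in $g\in\mathcal K$ for fixed $N$. Integrating over $G/G_x$ gives
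$$(1)\qquad J^x_N(\vartheta)=\kappa\int_G\Bigl(\int\hat AF_{N,g}\Bigr)dg.$$

*We now use property (1) of Section 3.* The function ${\bf 1}_\omega(X)\hat A(X,B_X^{-1}v)$ is locally constant with compact support. Write it as a finite sum $\sum a_i(X)b_i(v)$, with $a_i\in C_c^\infty(\omega)$ and $b_i\in C_c^\infty(V)$. The integrand of (1) becomes
$$\sum_i\Bigl(\int_\omega a_i(X)\phi(gx\exp(X)g^{-1})\,dX\Bigr)\Bigl(\int_Vb_i(v)\alpha_N(gv)\,dv\Bigr).$$
Let $K\subset G$ be a compact open subgroup fixing all the $b_i$. Average this integrand over $g\mapsto gk$, $k\in K$, which does not change (1).

The second factors are unaffected. The first factors become $\int_Gf_i(y)\phi(gyg^{-1})\,dy$, where $f_i(y)dy$ is the image of $\mathrm{vol}(K)^{-1}a_i(X)\,dk\,dX$ under the submersion $(k,X)\mapsto kx\exp(X)k^{-1}$. In particular $f_i\in C_c^\infty(G)$. So these factors vanish outside a compact set of elements $g$, independent of $N$. On that set the second factors equal $b_i(0)$ for large $N$. Therefore
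$$J_N^x(\vartheta)=\kappa\sum_ib_i(0)\int_Gf_i\theta_\pi=\kappa\int_\omega\theta_{\pi,x}(X)\,\hat A'(X',0)\,\hat A''_\lambda(X'')\,dX.$$
The support of $\hat A''_\lambda$ shrinks to $0$ with $\lambda$, so we may insert 5.1(1). Parts (ii) of Lemmas 4.2 and 4.3 give the first formula. $\square$

### 5.4. End of the proof

Fix $\beta'$. For each nilpotent orbit $\tilde{\mathcal O}\subset\tilde{\mathfrak g}''$, put $E_{\tilde{\mathcal O}}=E(\hat\beta'\otimes\hat\mu_{\tilde{\mathcal O}})$. By 4.1(2), it suffices to show that all the $E_{\tilde{\mathcal O}}$ vanish.

Let $\beta''$ be attached to $\mathcal S$. By 5.2(1), $E(\hat\beta'\otimes\hat\beta''_\lambda)$ depends only on the germ of $\hat\beta''_\lambda$ at $0$, which is given by 4.1(1). Proposition 5.3 then yields, for all small $\lambda$,
$$\sum_{\tilde{\mathcal O}}|\lambda|^{-k(\tilde{\mathcal O})}\Gamma_{\tilde{\mathcal O}}(\mathcal S)E_{\tilde{\mathcal O}}=\kappa\sum_{\mathcal O}(\eta_{\mathcal O},\hat\beta')_{ell}\bigl(n(\mathcal O,\beta'')-|\lambda|^{k(\mathcal O)}j(\mathcal O,\beta'')\bigr).$$
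The right side has no negative power of $|\lambda|$. Since $\mathcal S$ is arbitrary and the germs are independent, $E_{\tilde{\mathcal O}}=0$ for every nonregular $\tilde{\mathcal O}$. The constant terms give
$$\sum_{\tilde{\mathcal O}\text{ regular}}\Gamma_{\tilde{\mathcal O}}(\mathcal S)E_{\tilde{\mathcal O}}=\kappa\sum_{\mathcal O\text{ regular}}(\eta_{\mathcal O},\hat\beta')_{ell}\bigl(n(\mathcal O,\beta'')-j(\mathcal O,\beta'')\bigr).$$

If $\dim V''$ is odd, the right side vanishes for every $\mathcal S$ by Lemma 4.4, and independence of the germs finishes the proof.

If $\dim V''$ is even, $\tilde{\mathfrak g}''$ has no regular nilpotent orbit unless $\tilde V''$ is split, and then it has exactly one. Take $\mathcal S$ in a split torus. The germ on the left is $1$ by Lemma 1.3, and the right side vanishes by Lemma 4.4. This proves Theorem 3. $\square$

## 6. Multiplicities and $L$-packets

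### 6.1. Proof of Theorem 2(ii)

If $d\le2$, then $r=0$, $H$ is trivial, $G$ is abelian, and both sides equal $1$. Suppose $d\ge3$.

Let $Z_+$ be the span of $v_1,\dots,v_r$ and put $\tilde Z_+=Z_+\oplus F(v_0+e)$. This subspace of $\tilde V$ is isotropic, and $\tilde Z_+^\perp=\tilde Z_+\oplus W$. Choose an irreducible supercuspidal representation $\tau$ of $GL(\tilde Z_+)$; it is generic. Put $\rho=\tau\rtimes\check\sigma$. We recall the argument of [GGP], §15, which shows that
$$(1)\qquad m(\sigma,\pi)=\dim\mathrm{Hom}_G(\rho,\check\pi).$$

Consider the orbits of $G$ on $\tilde G\tilde Z_+$. The subspaces contained in $V$, if there are any, form closed orbits. Their stabilizers are proper parabolic subgroups of $G$, whose unipotent radicals act trivially on the inducing representation. These orbits contribute no supercuspidal subquotient to $\rho|_G$.

By Witt's theorem the remaining subspaces form one open orbit, that of $\tilde Z_+$. Its stabilizer is
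$$Q=\{g\in G:\ gZ_+=Z_+,\ gv_0\in v_0+Z_+\}.$$
The image of $Q$ in $GL(\tilde Z_+)\times H$ is the product of a mirabolic subgroup and $H$. The restriction of $\tau$, or of any twist of it, to the mirabolic subgroup is compactly induced from a generic character of the maximal unipotent subgroup $U_0$ ([BZ], 5.18). The inverse image of $U_0\times H$ in $Q$ is $HU$, and the generic character can be chosen to pull back to $\xi^{-1}$.

So the open orbit contributes $\mathrm{ind}_{HU}^G(\check\sigma\otimes\xi^{-1})$. Since $\check\pi$ is projective and injective, duality and Frobenius reciprocity give (1).

By Schur orthogonality, $\rho(\phi)=\int_G\phi(y)\rho(y)\,dy$ is a projector of rank one on each copy of $\check\pi$, and is zero on the complement of the $\check\pi$-isotypic part. Its rank is thus the finite number $m(\sigma,\pi)$. For large $N$, its image is fixed by $\exp(\varpi^NR)$. Hence
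$$\rho(\phi)=\int_G\int_V\rho(\exp(v)y)\phi(y)\alpha_N(v)\,dv\,dy.$$
The right side is the action of an element of $C_c^\infty(\tilde G)$, with trace $J_N(G,\theta_\rho)$. We now apply, in turn, Theorem 3, the relation $D^{\tilde G}=D^G\Delta$, Lemma 2.3 and 2.1(2):
$$m(\sigma,\pi)=J(G,\theta_\rho)=\int_{\mathcal C}C_\rho C_\pi\Delta^{-1/2}=\int_{\mathcal C}C_{\check\sigma}C_\pi\Delta^{-1/2}=m_{geom}(\sigma,\pi).\qquad\square$$

### 6.2. Proof of Theorem 1

For $\sharp=i,a$, put $\Phi_\sharp=C_{\check\Sigma_\sharp}C_{\Pi_\sharp}$. By Theorem 2 and 2.1(2), the sum of all the multiplicities is
$$\int_{\mathcal C}(\Phi_i+\Phi_a)\Delta^{-1/2}.$$
We show that it equals $1$.

Group the classes $(W',t)\in\mathcal C$ with $W'\ne0$ by their characteristic polynomial $P$, and write $F[z]/(P)=\prod_{j=1}^kE_j$. The classes with polynomial $P$ are given by multiplication by $z$ on this algebra, equipped with the forms
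$$\sum_j\mathrm{tr}_{E_j/F}(c_ju_j\bar u'_j),\qquad c_j\in F_j^\times/\mathrm{Norm}(E_j^\times).$$
Changing one $c_j$ preserves the discriminant and changes the Hasse invariant ([M], §2). These $2^k$ classes share the torus $\prod E_j^1$, and so carry the same local measure. We claim that the sum of $\Phi_i+\Phi_a$ over them is zero.

For $\Phi_\sharp(W',t)$ to be nonzero, we need $W_\sharp\simeq W'\oplus W''$, where the odd-dimensional one of $W''$ and $V''=W''\oplus Fv_0\oplus Z$ is split. The dimension and discriminant of $W''$ depend only on $P$. With the splitting condition, they determine $W''$, by Witt cancellation. If no such $W''$ exists, the claim is trivial. Otherwise $W'\oplus W''$ is $W_i$ for half of the $2^k$ classes and $W_a$ for the other half.

Average each packet character over conjugation by the full orthogonal group, which does not change the functions $C$. By hypothesis (1), the averaged character at an element with distinct eigenvalues depends only on its characteristic polynomial. By hypothesis (2), passing from $i$ to $a$ multiplies this value by $(-1)^d$ for $\Pi$, and by $(-1)^{\dim W}$ for $\check\Sigma$. The product of these signs is $-1$.

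Now apply 2.1(1). The spaces $W''$ and $V''$ are the same for all $2^k$ classes, so the same $a_j$ and $X_j$ serve for all of them. It follows that $\Phi_i$ is constant on the first half, and that $\Phi_a$ takes the opposite value on the second half. This proves the claim.

Only the class $W'=0$ remains, and it has mass $1$. The odd-dimensional one of $W_a,V_a$ is not split, so $\Phi_a$ vanishes there. The value of $\Phi_i$ is $c_{\check\Sigma_i}(1)c_{\Pi_i}(1)$. Since $-\mathcal O_\nu=\mathcal O_\nu$, we have $c_{\check\Sigma_i}(1)=c_{\Sigma_i}(1)$. Both factors are $1$, by 1.3(1) and hypothesis (3).

The multiplicities are nonnegative integers with sum $1$, which proves the theorem. $\square$
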